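\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cst}{\mathrm{C}^*}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\sgn}{sgn}

\title[Lifting torus actions by rounding and averaging]{Lifting torus actions to continuous trace algebras\\ by rounding and averaging}
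\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Meyer and Pennig proved that a torus action on the spectrum of a continuous trace algebra always lifts to an action of a certain crossed module, and they placed the equivariant Brauer and Picard groups in a long exact sequence. We give an elementary proof. It rounds a cocycle to the integer lattice, averages, and then defines the crossed module action by an explicit formula.
\end{abstract}

\maketitle

\section{Introduction}

In the operator algebraic approach to T-duality, one starts with a continuous trace $\Cst$-algebra $A$ whose spectrum $P$ carries an action of $\T^n=\R^n/\Z^n$. One lifts this to an action of $\R^n$ on the stabilisation of $A$ and forms the crossed product. The lift is obstructed by a class in the third cohomology of $\R^n$, found by Crocker, Kumjian, Raeburn and Williams~\cite{CKRW}. For principal bundles, Mathai and Rosenberg~\cite{MR} showed that the obstruction vanishes exactly when the Dixmier--Douady class vanishes on the fibres. When it does not, Bouwknegt, Hannabuss and Mathai~\cite{BHM} work with twisted actions whose crossed products are non-associative.

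Meyer and Pennig~\cite{MP} removed the obstruction by replacing $\R^n$ with the following crossed module $\cH=(H^1,H^2,\partial,c)$:
\begin{alignat*}{2}
H^1&=\R^n\times\Lambda^2\R^n,&\qquad (s,\eta)(t,\theta)&=(s+t,\eta+\theta+s\wedge t),\\
H^2&=\Lambda^2\R^n\oplus\Lambda^3\R^n,&\qquad \partial(\theta,\xi)&=(0,\theta),\qquad c_{(t,\eta)}(\theta,\xi)=(\theta,\xi+t\wedge\theta).
\end{alignat*}
A \emph{strict action} of $\cH$ on $A$ is a pair of continuous homomorphisms $\alpha\colon H^1\to\Aut(A)$ and $u\colon H^2\to UM(A)$ such that $\alpha_{\partial h}=\Ad u_h$ and $\alpha_g(u_h)=u_{c_g(h)}$, and such that $\alpha_{(t,\eta)}$ induces the action of $t$ on $P$.

Their main theorem concerns an arbitrary second countable, locally compact $\T^n$-space $P$, with orbit space $X$. It says that every continuous trace algebra over $P$ has a strict action of $\cH$, up to Morita equivalence, and it classifies these actions by an exact sequence
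\begin{multline}\label{eq:sequence}
0\to H^1(X,\Z)\to H^1(P,\Z)\to\Omega^1\to\Pic_\cH(P)\to H^2(P,\Z)\\
\to\Omega^2\to\Br_\cH(P)\to H^3(P,\Z)\to0,
\end{multline}
where $\Omega^k=C(X,(\Lambda^k\R^n)^*)$; see \cite[Theorems 4.3--4.5 and 4.7]{MP}. We prove both parts in the same generality, as Theorems \ref{the:lift} and~\ref{the:sequence}.

The proof in~\cite{MP}, which is the only one we know of, depends on substantial theory in two places. First, the continuous cohomology of $\R^n$ with coefficients in $C(P,\R)$ is computed using Ext groups over $L^1(\R^n)$ and, through~\cite{MR}, van Est's theorem for Fr\'echet modules. Secondly, the strict action is reached indirectly. A weak $2$-group $\cG$ is shown to be equivalent to $\cH$, an action of $\cG$ by correspondences is pulled back along this equivalence, and the stabilisation theorem for $2$-categories \cite[Theorem~5.3]{BMZ} is applied. We need neither part.

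For the first, we use that $\Z^n$ acts trivially on $P$. On this lattice, a cocycle is therefore an alternating form plus a coboundary. Rounding the arguments down to the lattice extends this identity to $\R^n$, with a discontinuous cochain. A single integral over the unit cube makes the cochain both continuous and equivariant.

For the second, suppose that automorphisms $\beta_t$ of $A$ satisfy the group law up to unitaries $w_{s,t}$ whose associator is the exponential of $\chi\in\Omega^3$. Then the maps
\[
(V_ty)(x+t)=w_{t,x}^*\,\beta_t(y(x)),\qquad
(u_{(\theta,\xi)}y)(x)=\exp\bigl(2\pi\mathrm{i}\,\chi(\xi-x\wedge\theta)\bigr)\,y(x)
\]
on $L^2(\R^n,A)$ already define a strict action of $\cH$ on $A\otimes\K(L^2\R^n)$. The exact sequence is then read off from the same cocycle lemma in degrees one and two.

Several ingredients come from earlier work. The associator cocycle goes back to Eilenberg and Mac\,Lane~\cite{EM}. Our first step, which constructs it by homotopy invariance, is a version for automorphisms of the first step in~\cite{MP}. The idea of absorbing it in $\Lambda^3\R^n$ and the maps in~\eqref{eq:sequence} are also from~\cite{MP}. The statement of our cocycle lemma is \cite[Lemma~2.1]{MR} for free actions and \cite[Proposition~4.1]{MP} in general. Our proof of it combines two classical devices, the prism operator and the transfer from a cocompact subgroup. The maps $V_t$ are those of the Packer--Raeburn stabilisation trick~\cite{PR}, and their failure to be multiplicative in the presence of a scalar tricharacter is computed in \cite[Theorem~4.1]{BHM}. Our contributions are the direct proof of the cocycle lemma and the observation that this failure gives exactly the relations of~$\cH$.

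The last section, which the main theorem does not use, expresses the obstruction through the Dixmier--Douady class. It corrects a factor $3!$ in \cite[Theorem~5.2]{MP}.

\section{Equivariant Brauer groups for twisted actions}
\label{sec:twisted}

Throughout, $P$ is a second countable, locally compact Hausdorff $\T^n$-space. We write $p+t$ for the action of $t\in\R^n$, and put
\[
(\tau_tf)(p)=f(p-t),\qquad \e(f)=\exp(2\pi\mathrm{i}f).
\]
Elements of $\Omega^k$ are viewed as alternating $k$-linear maps from $\R^n$ to the invariant functions in $C(P,\R)$. An \emph{algebra} means a continuous trace $\Cst$-algebra with spectrum $P$. Its central unitary multipliers form the group $C(P,U(1))$. Morita equivalences are $C_0(P)$-linear imprimitivity bimodules. We give $\Aut(A)$ the point-norm topology and $UM(A)$ the strict topology. An automorphism $\gamma$ \emph{covers} $\tau_t$ if $\gamma(fa)=\tau_t(f)\gamma(a)$ for $f\in C_0(P)$ and $a\in A$.

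\begin{definition}
A \emph{twisted action} $(\beta,w,\chi)$ on an algebra $A$ consists of continuous maps $\beta\colon\R^n\to\Aut(A)$ and $w\colon\R^n\times\R^n\to UM(A)$ and an element $\chi\in\Omega^3$, such that $\beta_t$ covers $\tau_t$, $\beta_0=\id$, $w_{0,0}=1$, and
\begin{align}
\beta_s\beta_t&=\Ad(w_{s,t})\,\beta_{s+t},\label{eq:mult}\\
\beta_r(w_{s,t})\,w_{r,s+t}&=\e(\chi(r\wedge s\wedge t))\,w_{r,s}\,w_{r+s,t}.\label{eq:assoc}
\end{align}
\end{definition}

The cases $r=s=0$ and $s=t=0$ of~\eqref{eq:assoc} give $w_{0,t}=w_{r,0}=1$.

In a strict action $(\alpha,u)$, the unitaries $u_{(0,\xi)}$ are central and invariant. They form a continuous family of characters of $\Lambda^3\R^n$ indexed by $X$, so $u_{(0,\xi)}=\e(\chi(\xi))$ for a unique $\chi\in\Omega^3$. With this $\chi$, the maps $\beta_t=\alpha_{(t,0)}$ and $w_{s,t}=u_{(s\wedge t,0)}$ satisfy \eqref{eq:mult} and~\eqref{eq:assoc}. In this way we regard strict actions as twisted actions.

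\begin{definition}
Let $(\beta,w,\chi)$ and $(\beta',w',\chi')$ be twisted actions on $A$ and $A'$, and let $F$ be a Morita equivalence between $A$ and $A'$. A \emph{lift} to $F$ is a strongly continuous family of linear bijections $V_t\colon F\to F$, $t\in\R^n$, with $V_0=\id$ and
\[
V_t(aya')=\beta_t(a)V_t(y)\beta'_t(a'),\qquad \langle V_ty,V_tz\rangle_{A'}=\beta'_t(\langle y,z\rangle_{A'}).
\]
The pair $(F,V)$ is an \emph{equivalence} if $\chi=\chi'$ and
\begin{equation}\label{eq:equiv}
V_sV_t(y)=w_{s,t}\,V_{s+t}(y)\,(w'_{s,t})^*.
\end{equation}
\end{definition}

Equivalences are composed by tensoring bimodules and inverted by dualising them. Between strict actions, they are the $\cH$-equivariant Morita equivalences, that is, the $H^1$-equivariant ones on which $\partial h$ acts by $y\mapsto u_hy(u'_h)^*$. Indeed, such an $H^1$-action must be given by $V_{(t,\eta)}(y)=u_{(\eta,0)}V_t(y)(u'_{(\eta,0)})^*$ for a lift $V$. The condition on $h=(0,\xi)$ says that $\chi=\chi'$, and then the group law reduces to~\eqref{eq:equiv}.

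\begin{definition}
Let $\Br_\cH(P)$ be the set of equivalence classes of strict actions on algebras. It is a commutative monoid under the tensor product over $P$, with unit $(\tau,1,0)$ on $C_0(P)$. Let $\Pic_\cH(P)$ be the group of isomorphism classes of self-equivalences of the unit, that is, of $\R^n$-equivariant Hermitian line bundles on~$P$.
\end{definition}

We quote three textbook results.
\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item\label{F:DD} \emph{Dixmier--Douady theory} \cite[Chapters 4--6]{RW}. The Dixmier--Douady class $\delta$ identifies the group of Morita equivalence classes of algebras with the \v{C}ech cohomology group $H^3(P,\Z)$. Each class contains the algebra of $C_0$-sections of a locally trivial bundle with fibre $\K=\K(\ell^2)$ and structure group $\Aut(\K)$. Every separable stable algebra is such a \emph{section algebra}. Likewise, $H^2(P,\Z)$ classifies Hermitian line bundles, and $H^1(Y,\Z)=C(Y,U(1))/\e(C(Y,\R))$ for $Y=P,X$.

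\item\label{F:homotopy} \emph{Homotopy invariance} \cite[Chapter~4, \S9]{Hus}. A locally trivial bundle over $\R^m\times P$ is isomorphic to the pull-back of its restriction to $\{0\}\times P$. Hence sections and bundle isomorphisms extend from $\{0\}\times P$ to $\R^m\times P$. In particular, a continuous function $\R^m\times P\to U(1)$ that equals $1$ on $\{0\}\times P$ is $\e(f)$ for a unique continuous real function $f$ that vanishes there.

\item\label{F:lattice} \emph{The homology of $\Z^n$} \cite[\S\S V.5--V.6]{Brown}. Let $\varepsilon_1,\dots,\varepsilon_n$ be the standard basis. The cycles $\sum_{\sigma\in S_k}\sgn(\sigma)[\varepsilon_{i_{\sigma(1)}}|\cdots|\varepsilon_{i_{\sigma(k)}}]$ with $i_1<\dots<i_k$ form a basis of $H_k(\Z^n,\Z)$. So if $W$ is a real vector space with trivial action, then each class in $H^k(\Z^n,W)=\mathrm{Hom}(H_k(\Z^n,\Z),W)$ contains exactly one alternating multilinear cocycle.
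\end{enumerate}

\section{Lifting the torus action}
\label{sec:lifting}

Let $C^k$ be the space of continuous real functions on $(\R^n)^k\times P$. We usually omit the variable in $P$. The group coboundary is
\begin{multline*}
d\psi(t_0,\dots,t_k)=\tau_{t_0}\psi(t_1,\dots,t_k)+\sum_{i=1}^k(-1)^i\psi(t_0,\dots,t_{i-1}+t_i,\dots,t_k)\\
+(-1)^{k+1}\psi(t_0,\dots,t_{k-1}).
\end{multline*}
It vanishes on $\Omega^k\subseteq C^k$.

\begin{lemma}\label{lem:round}
Let $k\ge1$ and let $\psi\in C^k$ satisfy $d\psi=0$. There is a unique $\chi\in\Omega^k$ such that $\psi=\chi+d\varphi$ for some $\varphi\in C^{k-1}$.
\end{lemma}

\begin{proof}
The lattice $\Z^n$ acts trivially on $W=C(P,\R)$. By~\ref{F:lattice}, there is a unique alternating multilinear map $\chi_0\colon(\R^n)^k\to W$ such that $\psi-\chi_0$ restricts to a coboundary on $\Z^n$. Any $\chi$ as in the statement must equal $\chi_0$, so it is unique.

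For existence we use homogeneous cochains,
\[
\tilde\psi(x_0,\dots,x_k)=\tau_{x_0}\psi(x_1-x_0,\dots,x_k-x_{k-1}).
\]
This identifies $C^k$ with the continuous functions of $(x_0,\dots,x_k,p)$ that are \emph{invariant} under adding the same $y\in\R^n$ to all the variables, including $p$. It turns $d$ into the alternating sum over omissions of one $x_i$. Call a function \emph{periodic} if it has this invariance for $y\in\Z^n$. Then
\[
z(x_0,\dots,x_k)=\tilde\psi(x_0,\dots,x_k)-\chi_0(x_1-x_0,\dots,x_k-x_{k-1})
\]
is a continuous periodic cocycle. On lattice points it equals $db$ for some periodic $b\colon(\Z^n)^k\to W$.

Let $x'\in\Z^n$ be obtained by rounding down each coordinate of $x\in\R^n$, and put
\[
h(x_0,\dots,x_{k-1})=\sum_{i=0}^{k-1}(-1)^iz(x_0,\dots,x_i,x_i',\dots,x_{k-1}').
\]
Expanding $\sum_{i=0}^k(-1)^i(dz)(x_0,\dots,x_i,x_i',\dots,x_k')=0$ gives the usual prism identity
\[
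dh(x_0,\dots,x_k)=z(x_0',\dots,x_k')-z(x_0,\dots,x_k).
\]
Thus $z=dg$ everywhere, where $g(x_0,\dots,x_{k-1})=b(x_0',\dots,x_{k-1}')-h(x_0,\dots,x_{k-1})$. The function $g$ is periodic, Borel, and bounded on compact subsets of $(\R^n)^k\times P$. It is continuous wherever no $x_i$ has an integer coordinate. Hence its average
\[
\tilde\varphi(x_0,\dots,x_{k-1},p)=\int_{[0,1]^n}g(x_0+y,\dots,x_{k-1}+y,p+y)\,\mathrm{d}y
\]
is invariant by periodicity and continuous by dominated convergence. Averaging the equation $z=dg$ gives $\psi-\chi=d\varphi$ with $\chi=\int_{[0,1]^n}\tau_{-y}\chi_0\,\mathrm{d}y\in\Omega^k$.
\end{proof}

\begin{proposition}\label{pro:twisted}
Every section algebra $A$ has a twisted action.
\end{proposition}

\begin{proof}
The bundles over $\R^n\times P$ with fibres $A_{p-t}$ and $A_p$ at $(t,p)$ agree for $t=0$. By~\ref{F:homotopy}, the identity extends to an isomorphism between them. This gives a continuous family of automorphisms $\beta_t$ covering $\tau_t$, with $\beta_0=\id$.

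The automorphism $\beta_s\beta_t\beta_{s+t}^{-1}$ acts on each fibre $A_p\cong\K$. Since $U(\ell^2)\to\Aut(\K)$ is a locally trivial circle bundle, the unitaries implementing it form a circle bundle over $\R^{2n}\times P$. By~\ref{F:homotopy}, this has a section $w$ with $w_{0,0}=1$, so \eqref{eq:mult} holds. Bracketing $\beta_r\beta_s\beta_t$ in both ways shows that $\beta_r(w_{s,t})w_{r,s+t}$ and $w_{r,s}w_{r+s,t}$ differ by a central unitary. So, by~\ref{F:homotopy} again,
\begin{equation}\label{eq:psi}
\beta_r(w_{s,t})\,w_{r,s+t}=\e(\psi(r,s,t))\,w_{r,s}\,w_{r+s,t}
\end{equation}
for some $\psi\in C^3$ with $\psi(0,0,0)=0$.

We can rewrite $\beta_q\bigl(\beta_r(w_{s,t})w_{r,s+t}\bigr)w_{q,r+s+t}$ as a multiple of $w_{q,r}w_{q+r,s}w_{q+r+s,t}$ in two ways. Applying~\eqref{eq:psi} three times, starting inside $\beta_q$, gives the factor
\[
\e\bigl(\tau_q\psi(r,s,t)+\psi(q,r+s,t)+\psi(q,r,s)\bigr).
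\]
Applying~\eqref{eq:psi} to the last two unitaries, then~\eqref{eq:mult}, and then~\eqref{eq:psi} gives
\[
\e\bigl(\psi(q,r,s+t)+\psi(q+r,s,t)\bigr).
\]
So $d\psi$ is integer-valued. It vanishes at the origin, hence everywhere.

Lemma~\ref{lem:round} gives $\psi=\chi+d\varphi$. Subtracting the cocycle $(s,t)\mapsto\tau_s\varphi(0,0)$ from $\varphi$, we may assume $\varphi(0,0)=0$. Replacing $w$ by $\e(-\varphi)w$ preserves~\eqref{eq:mult} and replaces $\psi$ in~\eqref{eq:psi} by $\psi-d\varphi=\chi$.
\end{proof}

\subsection{A formula for the strict action}

\begin{proposition}\label{pro:strict}
Every twisted action $(\beta,w,\chi)$ on an algebra $A$ is equivalent to a strict action of $\cH$ on $A\otimes\K(L^2\R^n)$.
\end{proposition}

\begin{proof}
Let $F$ be the Hilbert $A$-module $L^2(\R^n,A)$, so that $\K(F)=A\otimes\K(L^2\R^n)$. For $y\in C_c(\R^n,A)$ define
\begin{equation}\label{eq:formula}
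(V_ty)(x+t)=w_{t,x}^*\,\beta_t(y(x)),\qquad
(u_{(\theta,\xi)}y)(x)=\e\bigl(\chi(\xi-x\wedge\theta)\bigr)\,y(x).
\end{equation}
These maps are isometric bijections of $C_c(\R^n,A)\subseteq F$, and they extend to strongly continuous families on $F$. The second is a homomorphism $u\colon H^2\to UM(\K(F))$, and $u_{(0,\xi)}$ is central. The first satisfies $V_0=\id$, $V_t(ya)=V_t(y)\beta_t(a)$ and $\langle V_ty,V_tz\rangle=\beta_t(\langle y,z\rangle)$. Hence $\alpha_t(T)=V_tTV_t^{-1}$ sends $|y\rangle\langle z|$ to $|V_ty\rangle\langle V_tz|$. So $(\alpha_t)$ is a continuous family of automorphisms of $\K(F)$ covering $\tau_t$.

Since $\chi$ has invariant values, \eqref{eq:formula} gives
\begin{equation}\label{eq:conj}
\alpha_t(u_{(\theta,\xi)})=u_{(\theta,\xi+t\wedge\theta)}.
\end{equation}
By \eqref{eq:mult} and~\eqref{eq:assoc},
\begin{align*}
(V_sV_ty)(x+s+t)&=\bigl(\beta_s(w_{t,x})\,w_{s,t+x}\bigr)^*\,\beta_s\beta_t(y(x))\\
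&=\e(-\chi(s\wedge t\wedge x))\,w_{s+t,x}^*\,\beta_{s+t}(y(x))\,w_{s,t}^*.
\end{align*}
As $s\wedge t\wedge x=(x+s+t)\wedge s\wedge t$, this says
\begin{equation}\label{eq:VV}
V_sV_t(y)=u_{(s\wedge t,0)}\,V_{s+t}(y)\,w_{s,t}^*.
\end{equation}
Right multiplication by $w_{s,t}^*$ commutes with $\K(F)$, so $\alpha_s\alpha_t=\Ad(u_{(s\wedge t,0)})\alpha_{s+t}$. By~\eqref{eq:conj}, $\alpha_t$ commutes with every $\Ad u_{(\eta,0)}$. Therefore $\alpha_{(t,\eta)}=\Ad(u_{(\eta,0)})\alpha_t$ is an action of $H^1$. It satisfies $\alpha_{\partial h}=\Ad u_h$ by definition and $\alpha_g(u_h)=u_{c_g(h)}$ by~\eqref{eq:conj}. Finally, \eqref{eq:VV} says that $(F,V)$ is an equivalence between $(\alpha,u)$ and $(\beta,w,\chi)$.
\end{proof}

\begin{theorem}[Meyer--Pennig]\label{the:lift}
Let $P$ be a second countable, locally compact $\T^n$-space and let $A$ be a continuous trace $\Cst$-algebra with spectrum $P$. Then $A$ is Morita equivalent over $P$ to an algebra with a strict action of $\cH$. If $A$ is separable, then $A\otimes\K$ has such an action.
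\end{theorem}

\begin{proof}
By~\ref{F:DD}, $A$ is Morita equivalent to a section algebra, which may be taken to be $A\otimes\K$ if $A$ is separable. Apply Propositions \ref{pro:twisted} and~\ref{pro:strict} to it.
\end{proof}

Proposition~\ref{pro:strict} also identifies $\Br_\cH(P)$ with the set of equivalence classes of all twisted actions.

\section{Classifying the lifted actions}
\label{sec:classify}

We begin with a standard fact about bimodules; compare~\cite{Rae}.

\begin{lemma}\label{lem:circle}
Let $B,B'$ be continuous trace $\Cst$-algebras with spectrum $Q$, and let $E,E'$ be $C_0(Q)$-linear $B,B'$-imprimitivity bimodules. The isomorphisms $E_q\to E'_q$ form a principal circle bundle over $Q$, whose continuous sections are the isomorphisms $E\to E'$.
\end{lemma}

\begin{proof}
Choose $\pi\in B$ and $\pi'\in B'$ whose values near a given point are projections of rank one. There the spaces $\pi E_q\pi'$ and $\pi E'_q\pi'$ are one-dimensional, and on a smaller neighbourhood they have continuous unit sections $v$ and $v'$. The map $bvb'\mapsto bv'b'$ preserves inner products and extends to a continuous family of isomorphisms $E_q\to E'_q$. Any other isomorphism sends $v$ to $\lambda v'$ for some $\lambda\in U(1)$, so it is $\lambda$ times this one. A family of isomorphisms is continuous exactly when $\lambda$ is.
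\end{proof}

\begin{lemma}\label{lem:compare}
Let $(\beta,w,\chi)$ and $(\beta',w',\chi')$ be twisted actions on $A$ and $A'$, and let $F$ be a Morita equivalence between $A$ and $A'$. Then $\chi=\chi'$, and there is a unique $\mu=\mu(F)\in\Omega^2$ such that some lift $V$ makes $F$ an equivalence between $(\beta,\e(\mu)w,\chi)$ and $(\beta',w',\chi')$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:circle} over $\R^n\times P$. Let $E'=C_0(\R^n,F)$. Let $E$ be the same space with the module structure $\beta_t^{-1}(a)\,y\,(\beta'_t)^{-1}(a')$ at $t$, and with the inner products composed with $\beta_t$ and $\beta'_t$. A lift is an isomorphism $E\to E'$ that is the identity for $t=0$. By~\ref{F:homotopy}, a lift $V$ exists, and the other lifts are $\e(\kappa(t))V_t$ for $\kappa\in C^1$ with $\kappa(0)=0$.

Both sides of~\eqref{eq:equiv} are compatible with the automorphisms $\beta_s\beta_t$ and $\beta'_s\beta'_t$. So the same reasoning over $\R^{2n}\times P$ gives $\varphi\in C^2$ with $\varphi(0,0)=0$ and
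\[
V_sV_t(y)=\e(\varphi(s,t))\,w_{s,t}\,V_{s+t}(y)\,(w'_{s,t})^*.
\]
Comparing $V_r(V_sV_t)$ with $(V_rV_s)V_t$ and using~\eqref{eq:assoc}, we get $\e(d\varphi+\chi-\chi')=1$. The exponent vanishes at the origin, so $d\varphi=\chi'-\chi$. Uniqueness in Lemma~\ref{lem:round} gives $\chi=\chi'$ and $d\varphi=0$.

Multiplying $V_t$ by $\e(\kappa(t))$ adds $d\kappa$ to $\varphi$. By Lemma~\ref{lem:round}, exactly one $\mu\in\Omega^2$ has the form $\varphi+d\kappa$. Here $\kappa(0)=d\kappa(0,0)=0$ holds automatically.
\end{proof}

\begin{theorem}[Meyer--Pennig]\label{the:sequence}
Let $P$ be a second countable, locally compact $\T^n$-space. Then $\Br_\cH(P)$ is an Abelian group, and there is a natural exact sequence~\eqref{eq:sequence} in which the maps to $H^2(P,\Z)$ and $H^3(P,\Z)$ forget the action. The isomorphism classes of self-equivalences of any twisted action form a group canonically isomorphic to $\Pic_\cH(P)$.
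\end{theorem}

\begin{proof}
We first define the remaining maps. Send $\mu\in\Omega^2$ to the twisted action $I_\mu=(\tau,\e(\mu),0)$ on $C_0(P)$, which is strict with $u_{(\theta,\xi)}=\e(\mu(\theta))$. Send a line bundle $L$ to $\mu(L)\in\Omega^2$, formed with $I_0$ on both sides. Send $\nu\in\Omega^1$ to the trivial line bundle $L_\nu$ with the action $\e(\nu(t))\tau_t$. The map $H^1(X,\Z)\to H^1(P,\Z)$ is the pull-back.

For $g\in C(P,U(1))$, write $\tau_tg=\e(\kappa(t))g$ with $\kappa\in C^1$ and $\kappa(0)=0$. Then $d\kappa=0$, and multiplying $g$ by $\e(f)$ adds $df$ to $\kappa$. By Lemma~\ref{lem:round}, a class in $H^1(P,\Z)$ determines a unique $\nu\in\Omega^1$ such that
\begin{equation}\label{eq:eigen}
\tau_tg=\e(\nu(t))\,g\qquad\text{for all }t\in\R^n
\end{equation}
holds for some representative $g$. This defines $H^1(P,\Z)\to\Omega^1$. By the uniqueness of $\mu$ and $\nu$, all these maps are additive and commute with equivariant pull-backs.

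We check exactness from right to left.
\begin{itemize}[leftmargin=*]
\item At $H^3(P,\Z)$, it is Theorem~\ref{the:lift}.
\item At $\Br_\cH(P)$: if $F$ is a Morita equivalence between $C_0(P)$ and $A'$, then any twisted action on $A'$ is equivalent to $I_{\mu(F)}$ by Lemma~\ref{lem:compare}.
\item At $\Omega^2$ and $H^2(P,\Z)$: a line bundle $L$ underlies an equivalence between $I_\mu$ and $I_0$ if and only if $\mu=\mu(L)$. For $\mu=0$, such an equivalence is an equivariant structure on $L$.
\item At $\Pic_\cH(P)$: an action on the trivial line bundle has the form $\e(\kappa(t))\tau_t$ with $d\kappa=0$. Write $\kappa=\nu+df$ by Lemma~\ref{lem:round}. Multiplication by $\e(f)$ is then an isomorphism onto $L_\nu$.
\item At $\Omega^1$: an isomorphism $L_\nu\to L_0$ is the same as a solution $g$ of~\eqref{eq:eigen}.
\item At $H^1(P,\Z)$: for $\nu=0$, \eqref{eq:eigen} says that $g$ is a function on $X$.
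\item At $H^1(X,\Z)$: if $\e(f)$ is invariant, then so is $f$, because orbits are connected.
\end{itemize}

Given $x\in\Br_\cH(P)$, choose $x'$ with the opposite Dixmier--Douady class. Then $xx'=[I_\mu]$ for some $\mu$, so $x'[I_{-\mu}]$ is inverse to $x$.

Finally, let $(\beta,w,\chi)$ be a twisted action on $A$. By Lemma~\ref{lem:circle}, a Morita self-equivalence $F$ of $A$ is canonically $A\otimes_PL$, where $L$ is the line bundle of bimodule maps $A_p\to F_p$. The description of all lifts in the proof of Lemma~\ref{lem:compare} shows that the lifts to $F$ are exactly the families $\beta_t\otimes V_t$ for lifts $V$ to $L$. By~\eqref{eq:mult}, such a family satisfies~\eqref{eq:equiv} if and only if $V_sV_t=V_{s+t}$. So self-equivalences correspond to equivariant line bundles, compatibly with isomorphisms and products.
\end{proof}

\begin{remark}
The lattice was used only in Lemma~\ref{lem:round}. So both theorems extend, as in \cite[Remark~4.2]{MP}, to $\R^n$-actions where each orbit is fixed pointwise by a lattice that depends continuously on the orbit. Locally over $X$, a continuous choice of basis for this lattice reduces the lemma to the case treated above. The local forms $\chi$ agree by uniqueness, and a partition of unity on $X$ glues the cochains~$\varphi$.
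\end{remark}

\subsection{Actions by correspondences}

Theorems 4.3 and 4.4 of~\cite{MP} are phrased for actions of a weak $2$-group $\cG$ by correspondences. We check that this formulation follows as well.

Written out, an action of $\cG$ on $A$ in the sense of \cite[Section~3]{MP} has three parts. The first is an imprimitivity bimodule $E=(E_t)_{t\in\R^n}$ over $\R^n\times P$ between the pull-backs of $A$ along $(t,p)\mapsto p+t$ and $(t,p)\mapsto p$, with $E_0=A$. The second is a continuous family of isomorphisms $E_s\otimes_AE_t\to E_{s+t}$, written $y\otimes z\mapsto y*z$, which are the canonical ones if $s=0$ or $t=0$. The third is a continuous action $U$ of $\Lambda^3\R^n$ by automorphisms of $E$. These satisfy
\begin{equation}\label{eq:corr}
U_\xi(y)*U_{\xi'}(z)=U_{\xi+\xi'}(y*z),\qquad x*(y*z)=U_{-r\wedge s\wedge t}\bigl((x*y)*z\bigr)
\end{equation}
for $x\in E_r$, $y\in E_s$, $z\in E_t$. An equivalence is a Morita equivalence $F$ with a continuous family of isomorphisms $E_t\otimes_AF\to F\otimes_{A'}E'_t$ that is canonical for $t=0$ and compatible with $*$ and $U$. These notions define $\Br_\cG(P)$ and $\Pic_\cG(P)$.

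\begin{proposition}\label{pro:corr}
Every algebra has an action of $\cG$, and there are isomorphisms $\Br_\cG(P)\cong\Br_\cH(P)$ and $\Pic_\cG(P)\cong\Pic_\cH(P)$ compatible with the forgetful maps.
\end{proposition}

\begin{proof}
Given a twisted action, let $E_t=A$ with the right module structure twisted by $\beta_t$, and put
\begin{equation}\label{eq:dictionary}
y*z=y\,\beta_s(z)\,w_{s,t},\qquad U_\xi=\e(-\chi(\xi)).
\end{equation}
Equation~\eqref{eq:mult} says that $*$ is a bimodule map, and \eqref{eq:assoc} is the second equation in~\eqref{eq:corr}. For two such actions, identify $F\otimes_{A'}E'_t$ with $F$. The admissible families of isomorphisms $E_t\otimes_AF\to F\otimes_{A'}E'_t$ are then $a\otimes y\mapsto aV_t(y)$ for lifts $V$. Compatibility with $*$ is~\eqref{eq:equiv}, and compatibility with $U$ is $\chi=\chi'$. So the two notions of equivalence agree. The construction also respects tensor products.

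An action of $\cG$ can be moved along any Morita equivalence $F$, by replacing $E_t$ with $F^*\otimes_AE_t\otimes_AF$. Hence every algebra has one, by~\ref{F:DD} and Proposition~\ref{pro:twisted}.

It remains to show that any action of $\cG$ on a section algebra is isomorphic to one of the form~\eqref{eq:dictionary}. Choose $\beta$ as in Proposition~\ref{pro:twisted}. By Lemma~\ref{lem:circle} and~\ref{F:homotopy}, we may identify $E$ with the bimodule defined by $\beta$. Unitary maps of the left module $A$ are right multiplications by unitary multipliers, so $*$ has the form~\eqref{eq:dictionary} for a continuous $w$ with $w_{0,0}=1$. By Lemma~\ref{lem:circle}, $U_\xi$ acts on $E_t$ by left multiplication with a function $g(\xi,t)\in C(P,U(1))$. Here $g(0,t)=1$, and the first equation in~\eqref{eq:corr} reads
\[
g(\xi,s)\,\tau_sg(\xi',t)=g(\xi+\xi',s+t).
\]
Taking $\xi'=0$ shows that $g(\xi,t)$ is independent of $t$. Taking $\xi=0$ shows that it is invariant. So it equals $\e(-\chi(\xi))$ for some $\chi\in\Omega^3$.
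\end{proof}

\begin{remark}
In~\cite{MP}, $\cH$ itself may also act by correspondences. This means bimodules $E_g$ for $g\in H^1$, an associative product, and isomorphisms $U_h\colon E_g\to E_{\partial(h)g}$ that are additive in $h\in H^2$ and satisfy $U_h(y)U_{h'}(z)=U_{h+c_g(h')}(yz)$ for $y\in E_g$. This gives the same groups again. The bimodules $E_{(t,0)}$, with $y*z=U_{(-s\wedge t,0)}(yz)$ and $U_\xi=U_{(0,\xi)}$, satisfy~\eqref{eq:corr}. They determine the original action, since $U_{(\eta,0)}$ identifies $E_{(t,0)}$ with $E_{(t,\eta)}$ and
\[
U_{(\eta,0)}(y)\,U_{(\theta,0)}(z)=U_{(\eta+\theta+s\wedge t,\,s\wedge\theta)}(y*z)
\]
for $y\in E_{(s,0)}$, $z\in E_{(t,0)}$. For the same reason, equivalences between the restricted actions extend uniquely. A strict action restricts to~\eqref{eq:dictionary}, so every class in $\Br_\cG(P)$ occurs, by Proposition~\ref{pro:corr}.
\end{remark}

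\section{Evaluating the obstruction on an orbit}
\label{sec:obstruction}

By Lemma~\ref{lem:compare}, all twisted actions on algebras Morita equivalent to $A$ have the same third component $\chi_A\in\Omega^3$. It vanishes if and only if one of these algebras has an action of $\R^n$ covering $\tau$: such an action is a twisted action with $w=1$ and $\chi=0$, and conversely $\chi=0$ gives $u=1$ in~\eqref{eq:formula}. So $\chi_A$ is the lifting obstruction. We find it by a \v{C}ech computation of the kind used for a model algebra in \cite[Proposition~7.1]{BHM}.

\begin{theorem}\label{the:obstruction}
Let $p\in P$ and $a_1,a_2,a_3\in\Z^n$, and define $\iota\colon\T^3\to P$ by $\iota(x)=p+\sum x_ia_i$. Then, with a sign that depends only on conventions,
\[
6\,\chi_A(a_1\wedge a_2\wedge a_3)(p)=\pm\langle\iota^*\delta(A),[\T^3]\rangle.
\]
\end{theorem}

\begin{proof}
We may assume that $A$ is a section algebra with a twisted action. Pulling back along $\iota$, we may also assume that $n=3$, $P=\T^3$ and $\chi=\lambda\det$ with $\lambda\in\R$.

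For $m\in\Z^3$, choose a unitary $v_m$ implementing $\beta_m$ on the fibre $A_0$. In this fibre, $w_{m,l}^*v_mv_l=\e(\kappa(m,l))v_{m+l}$ for some real numbers $\kappa(m,l)$. For $x\in\R^3$, the unitary $G(x,m)=\beta_x^{-1}(w_{x,m}^*)v_m$ implements $\beta_x^{-1}\beta_{x+m}$ on $A_0$ by~\eqref{eq:mult}. Together with~\eqref{eq:assoc}, this gives
\begin{align*}
G(x,m)\,G(x+m,l)&=\beta_x^{-1}(w_{x,m}w_{x+m,l})^*\,v_mv_l\\
&=\e\bigl(\lambda\det(x,m,l)+\kappa(m,l)\bigr)\,G(x,m+l).
\end{align*}

Take a good cover of $\T^3$ with local sections $\sigma_i$ of $\R^3\to\T^3$, and put $m_{ij}=\sigma_j-\sigma_i\in\Z^3$. The maps $\beta_{\sigma_i(q)}\colon A_0\to A_q$ trivialise the bundle locally, and the unitaries $G(\sigma_i,m_{ij})$ lift the transition functions. So $\pm\delta(A)$ is represented by the \v{C}ech coboundary of
\[
\lambda\det(\sigma_i,m_{ij},m_{jk})+\kappa(m_{ij},m_{jk}).
\]
The second summand is constant, so it contributes nothing in $H^3(\T^3,\R)$. The coboundary of the first is $\lambda\det(m_{ij},m_{jk},m_{kl})$. The three coordinates of the cocycle $(m_{ij})$ represent a basis $y_1,y_2,y_3$ of $H^1(\T^3,\Z)$. Hence, in real cohomology,
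\[
\pm\delta(A)=\lambda\sum_{\rho\in S_3}\sgn(\rho)\,y_{\rho(1)}\cup y_{\rho(2)}\cup y_{\rho(3)}=6\lambda\,y_1\cup y_2\cup y_3.\qedhere
\]
\end{proof}

\begin{remark}
It follows that $u_{(0,\xi)}=1$ for $\xi\in6\Lambda^3\Z^n$. For a generator of $H^3(\T^3,\Z)$, however, $u_{(0,\varepsilon_1\wedge\varepsilon_2\wedge\varepsilon_3)}$ is a primitive sixth root of unity. So the lattice $\Lambda^3\Z^n$ in \cite[Theorem~5.2(a)]{MP} should be $6\Lambda^3\Z^n$. The proof there assumes that a non-trivial alternating tricharacter of $\Z^n$ cannot be a coboundary. But $\frac16\det(k,l,m)$ and the integer cocycle $k_1l_2m_3$ take the same value on the cycle in~\ref{F:lattice}, so $\e(\frac16\det)$ is a coboundary on $\Z^3$. The lifting theorem and the exact sequence are not affected.
\end{remark}

\end{document}
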